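# Mathias absoluteness and the Ramsey property at all projective levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for every $n$, $\Sigma^1_{n+1}$ absoluteness under Mathias forcing implies that all $\mathbf\Sigma^1_n$ sets are Ramsey. This was known for $n\le 3$. The absoluteness is in fact equivalent to Ramsey uniformization, level by level and also for $L(\mathbb R)$. Projective absoluteness under Mathias forcing follows from projective absoluteness under c.c.c. forcings.

## 0. Introduction.

At the bottom of the projective hierarchy, regularity properties are forms of forcing absoluteness. Halbeisen and Judah [HJ] proved that $\Sigma^1_3$ absoluteness under Mathias forcing holds iff every $\mathbf\Sigma^1_2$ set is Ramsey. Brendle [Br] (see also [HJ]) went one level further: $\Sigma^1_4$ absoluteness implies that every $\mathbf\Sigma^1_3$ set is Ramsey. These proofs use the models $L[a]$ and Shoenfield's theorem, and they leave the following open.

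$(\star)$ Does $\Sigma^1_{n+1}$ absoluteness under Mathias forcing imply that all $\mathbf\Sigma^1_n$ sets are Ramsey, for every $n$?

There are partial results. Ikegami [Ik2] uses the core model to relate $\Sigma^1_4$ absoluteness to regularity for a wide class of forcings, under additional assumptions. Müller and Schlicht [MS] treat all levels. They show that uniformization on a large set is equivalent to absoluteness *together with* regularity. We answer $(\star)$ positively, so that for Mathias forcing their second hypothesis is redundant. We need some terminology first.

**Definition 0.1.** Let $P$ be a poset. *$\Sigma^1_n$ absoluteness* holds for $P$ if every $\Sigma^1_n$ statement about reals of $V$ has the same truth value in $V$ and in all $P$-generic extensions. *Projective absoluteness* means that this holds for all $n$. Following [NZ] and [Sch], *the $L(\mathbb R)$ embedding theorem* holds for $P$ if the same is true of all statements "$L(\mathbb R)\models\Phi(\vec\alpha,\vec r)$", where $\vec\alpha$ are ordinals and $\vec r$ are reals of $V$.

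**Definition 0.2.** Let $I$ be a $\sigma$-ideal on a Polish space $X$. Let $P_I$ be the poset of Borel sets not in $I$, ordered by inclusion. We call its elements *conditions*.

A set $A\subseteq X$ is *$I$-measurable* if below every condition there is one which is contained in $A$ or disjoint from $A$.

A relation $R\subseteq X\times\mathbb R$ is *uniformizable up to $I$* if below every condition there is a condition $q$ such that either $q$ is disjoint from $\operatorname{dom}(R)$, or some Borel function with domain $q$ has its graph contained in $R$.

**Definition 0.3.** For finite $s\subseteq\omega$ and infinite $a\subseteq\omega$ lying above $s$, let
$$[s,a]=\{x\in[\omega]^\omega: s\subseteq x\subseteq s\cup a\}.$$
*Mathias forcing* $\mathbb M$ consists of these sets, ordered by inclusion. A set $A$ is *completely Ramsey* if for every $[s,a]$ there is an infinite $b\subseteq a$ such that $[s,b]$ is contained in $A$ or disjoint from $A$. It is *Ramsey null* if the second alternative can always be arranged.

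Our main theorem, 4.2, implies that $\Sigma^1_{n+1}$ absoluteness for $\mathbb M$ is equivalent to the uniformizability of all $\mathbf\Sigma^1_n$ relations up to Ramsey null sets. Theorem 4.6 is the analogue for $L(\mathbb R)$. There we use ordinal parameters, and we do not know whether real parameters alone suffice.

The method resembles one in Schindler's work on remarkable cardinals [Sch, 3.1 and 3.4]. He pulls a name in a proper forcing back to a countable hull and evaluates it by a filter which lies in $V$. A remarkable cardinal guarantees that this small generic extension decides statements about the real correctly. We obtain such correctness from absoluteness alone, one quantifier at a time. Correctness at one level gives an analytic family of witnesses. That family is large enough to give regularity at the next level, and regularity gives correctness back. The last of these steps is due to [MS]. The middle one is new, and it exploits Mathias' observation [Ma] that a generic real carries a whole condition of generic reals. No inner model theory is used.

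## 1. Preliminaries.

We work in ZFC. Our Polish spaces are $\mathbb R=\omega^\omega$, $2^\omega$ and $[\omega]^\omega$, and we treat their elements as reals. Borel sets and functions are given by codes and are reinterpreted in generic extensions.

Let $\mathcal L$ be the class of formulae in $L$, with finitely many free real variables, which are built from arithmetical formulae by negation, existential quantification over the reals, and well-ordered disjunction. The finite formulae in $\mathcal L$ are the projective ones. The next fact is standard.

**Lemma 1.1.** *The sets of reals in $L(\mathbb R)$ are exactly those defined by a formula of $\mathcal L$ with a real parameter. The $L(\mathbb R)$ embedding theorem holds for $P$ iff all formulae of $\mathcal L$, with real parameters from $V$, are absolute to the $P$-generic extensions.*

**Proof.** Each element of $L_\beta(\mathbb R)$ is the value $t(z)$, at some real $z$, of a term $t$ built from ordinals and first order formulae. These terms form a well-ordered set in $L$. The usual recursion on ranks translates "$L_\beta(\mathbb R)\models\Phi(\vec\alpha,\vec v)$" into a formula of $\mathcal L$, with each set quantifier becoming $\bigvee_t\exists z$. The translation is the same in all generic extensions.

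Conversely, a formula of $\mathcal L$ is definable in $L$ from an ordinal, and $L(\mathbb R)$ computes its truth correctly. Both assertions follow by reflection. $\square$ (1.1)

Now suppose that $P_I$ is proper, and let $\dot x$ name its generic real. A *hull* for $\varphi\in\mathcal L$ is a countable $M\prec H_\theta$ with $I,\varphi\in M$, where $\theta>2^{2^{\aleph_0}}$ is regular. Let $\operatorname{Gen}(M)$ be the set of those $x\in X$ in $V$ for which $\{p\in P_I\cap M:x\in p\}$ is an $M$-generic filter.

For such $x$, let $M[x]$ be the corresponding generic extension of the transitive collapse of $M$. When we write $M[x]\models\varphi$, we mean the collapse of $\varphi$. Thus $M[x]\models\bigvee_i\psi_i$ iff $M[x]\models\psi_i$ for some $i\in M$.

We quote the following from [Za, 2.1.2, 2.2.2, 2.3.1].

**Lemma 1.2.** *Let $P_I$ be proper and let $M$ be a hull.*

(a) *$\operatorname{Gen}(M)$ is Borel, and $p\cap\operatorname{Gen}(M)\notin I$ for every condition $p\in M$.*

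(b) *If $\tau\in M$ names a real, then $x\mapsto\tau^x$ is Borel on $\operatorname{Gen}(M)$. Moreover, $\dot x^x=x$.*

(c) *Every real of $M[x]$ is $h(x)$ for some Borel function $h\in M$. Likewise, every real in a $P_I$-generic extension of $V$ is the image of the generic real under a Borel function from $V$.*

## 2. Hereditary ideals.

We single out the properties of Mathias forcing that the proof needs.

**Definition 2.1.** A $\sigma$-ideal $I$ is *hereditary* if the following hold.

(H1) $P_I$ is proper.

(H2) Every analytic set not in $I$ contains a condition.

(H3) For densely many conditions $p$ there is a Borel set $E\subseteq p\times p$ such that every section $E_x$, $x\in p$, is a condition, and for every analytic $N\in I$,
$$\{x\in p:E_x\cap N\ne\emptyset\}\in I.$$

We use the theorems of Galvin–Prikry, Ellentuck and Silver [Ke, 19.11, 19.14, 29.8]. They say that the Ramsey null sets form a $\sigma$-ideal $I_{\mathbb M}$, that a set is $I_{\mathbb M}$-measurable iff it is completely Ramsey, and that analytic sets are completely Ramsey. In particular, $\mathbb M$ is dense in $P_{I_{\mathbb M}}$.

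**Lemma 2.2.** *$I_{\mathbb M}$ is hereditary.*

**Proof.** Mathias forcing is proper, and (H2) is Silver's theorem. For (H3), let $p=[s,a]$ and set $E_x=[s,x\setminus s]$.

Let $N$ be Ramsey null, and let $[t,b]$ be given. Shrinking $b$ finitely many times, we find an infinite $c\subseteq b$ such that $[u,c]\cap N=\emptyset$ for all $u\subseteq t$. If $x\in[t,c]$, then every infinite $y\subseteq x$ belongs to $[y\cap t,c]$, so $y\notin N$. Hence $[t,c]$ is disjoint from $\{x\in p:E_x\cap N\ne\emptyset\}$. $\square$ (2.2)

Three other classical forcings fit the definition. Sacks forcing corresponds to the ideal of countable subsets of $2^\omega$, and Miller forcing to the ideal of $\le^*$-bounded subsets of $\omega^\omega$. Laver forcing corresponds to the ideal of sets contained in some
$$N_f=\{y\in\omega^\omega:\exists^\infty n\ \ y(n)<f(y{\restriction}n)\},\qquad f:\omega^{<\omega}\to\omega.$$
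These forcings are proper. In each case, an analytic set outside the ideal contains the body of a tree of the corresponding kind; see [Ke, 29.1, 21.23], [GRSS] and [Za, §4.5].

**Lemma 2.3.** *The Sacks, Miller and Laver ideals are hereditary.*

**Proof.** Only (H3) remains to be checked.

For Sacks forcing, let $p$ be perfect and let $\pi:2^\omega\times2^\omega\to p$ be a homeomorphism. Set $E_x=\pi[\{x\}\times2^\omega]$. These sets are pairwise disjoint, so a countable set meets only countably many of them.

For Miller forcing, let $p$ be closed and let $\pi:\omega^\omega\to p$ be a homeomorphism. Such $p$ are dense. Set $E_x=\pi[\{y:\forall n\ y(n)\ge x(n)\}]$. If $N$ is bounded, then so is $\pi^{-1}[N]$. Hence so is the set of $x$ for which $E_x$ meets $N$.

For Laver forcing, fix a bijection $\#:\omega^{<\omega}\to\omega$. Let $p$ be the body of a Laver tree with stem $s$. For $x\in\omega^\omega$ set
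$$E_x=\{y\in p:\forall n\ge|s|\ \ y(n)\ge x(\#(y{\restriction}n))\}.$$
This is the body of a Laver tree. If it meets $N_f$, then $x(k)<f(\#^{-1}(k))$ for infinitely many $k$. The set of all such $x$ belongs to the Laver ideal. $\square$ (2.3)

These three forcings add minimal reals, which makes them easier to handle; cf. [Ik1]. The case of real interest is $\mathbb M$, where an infinite subset of the generic real need not generate the whole extension.

## 3. Correct hulls.

Throughout this section $P_I$ is proper.

**Definition 3.1.** Let $\varphi(\vec v)\in\mathcal L$. We call $\varphi$ *measurable* if $\{x:\varphi(\vec h(x))\}$ is $I$-measurable for all tuples $\vec h$ of Borel functions on $X$. We call $\varphi$ *captured* if for every hull $M$ for $\varphi$, every $x\in\operatorname{Gen}(M)$, and all reals $\vec r\in M[x]$,
$$M[x]\models\varphi(\vec r)\iff V\models\varphi(\vec r).$$

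Arithmetical formulae have both properties, and negation preserves each of them. Real parameters are covered by constant functions $h$.

Let us say that a statement *persists* if, whenever it is true in $V$, it is true in all $P_I$-generic extensions. The next lemma is essentially in [MS].

**Lemma 3.2.** *Let $\varphi$ be measurable. Suppose that all statements of the forms*
$$\forall x\in q\ \varphi(\vec h(x))\qquad\text{and}\qquad\forall x\in q\ \neg\varphi(\vec h(x))\tag{1}$$
*persist, where $q$ and $\vec h$ are Borel. Then $\varphi$ is captured.*

**Proof.** Let $M$, $x$ and $\vec r$ be as in 3.1. By 1.2 (c), $\vec r=\vec h(x)$ for some $\vec h\in M$. The conditions $q$ for which one of the statements in (1) holds form a dense set, and this set is in $M$. Pick such a $q\in M$ with $x\in q$.

The statement which holds for $q$ is forced to remain true. By the elementarity of $M$, it is true in $M[x]$. Applying it to $x$, both in $V$ and in $M[x]$, we see that the two models agree about $\varphi(\vec r)$. $\square$ (3.2)

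We now come to the main step.

**Lemma 3.3.** *Let $I$ be hereditary. Let $\varphi$ be $\exists z\,\psi$ with $\psi$ captured, or $\bigvee_i\psi_i$ with every $\psi_i$ captured. Suppose that all statements of the form*
$$\forall x\in p\ \exists y\in E_x\ \varphi(\vec h(y))\tag{2}$$
*persist, where $p$, $E$ and $\vec h$ are Borel. Then $\varphi$ is measurable.*

**Proof.** Fix $\vec h$, and let $A=\{y:\varphi(\vec h(y))\}$. Let $p$ and $E$ be as in (H3). It suffices to find a condition below $p$ which is contained in $A$ or disjoint from $A$. If some $E_x$ is disjoint from $A$, we are done. So we may assume that (2) is true.

Then (2) is forced. Applying it to the generic real, we get a name $\tau$ such that
$$p\Vdash\ \tau\in E_{\dot x}\ \wedge\ \varphi(\vec h(\tau)).$$
Let $M$ be a hull for $\varphi$ which contains $p$, $E$, $\vec h$ and $\tau$. Put
$$q=p\cap\operatorname{Gen}(M),\qquad Y=\{\tau^x:x\in q\}.$$
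By 1.2, $q\notin I$ and $Y$ is analytic.

*Claim.* $Y\subseteq A\cap p$ and $Y\notin I$.

*Proof.* Let $x\in q$ and $y=\tau^x$. In $M[x]$ we have $y\in E_x$ and $\varphi(\vec h(y))$. The first statement is Borel, so it is true in $V$. In particular, $y\in p$.

If $\varphi$ is $\exists z\,\psi$, then there is a real $z\in M[x]$ with $M[x]\models\psi(\vec h(y),z)$. If $\varphi$ is $\bigvee_i\psi_i$, then there is an $i\in M$ with $M[x]\models\psi_i(\vec h(y))$. In either case $M$ is a hull for the subformula in question, and that subformula is captured. It therefore holds in $V$, and so $y\in A$.

We have also seen that $Y$ meets $E_x$ for every $x\in q$. If $Y$ were in $I$, then (H3) would give $q\in I$. $\square$ (Claim)

By (H2), $Y$ contains a condition. This condition lies below $p$ and is contained in $A$. $\square$ (3.3)

**Theorem 3.4.** *Let $I$ be hereditary.*

(a) *Let $n\ge1$. If $\Sigma^1_{n+1}$ absoluteness holds for $P_I$, then every $\Sigma^1_n$ formula is measurable and captured.*

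(b) *If the $L(\mathbb R)$ embedding theorem holds for $P_I$, then every formula of $\mathcal L$ is measurable and captured.*

**Proof.** (a) We treat $\Sigma^1_m$ formulae by induction on $m\le n$, starting from the arithmetical ones. Let $\varphi=\exists z\,\psi$ be $\Sigma^1_m$, where $1\le m\le n$. Then $\psi$ is arithmetical or the negation of a $\Sigma^1_{m-1}$ formula, so it is captured.

The statements (1) and (2) for $\varphi$ are $\Pi^1_{m+1}$ in the Borel codes involved. They therefore persist. Now $\varphi$ is measurable by 3.3, and then captured by 3.2.

(b) We use induction on formulae. For $\varphi\in\mathcal L$, the statements (1) and (2) are expressed by formulae of $\mathcal L$ with real parameters. They persist by 1.1. So 3.3 and 3.2 handle the existential and disjunctive steps, and the negation step is immediate. $\square$ (3.4)

Some hypothesis on $I$ is necessary. After adding $\omega_1$ Cohen reals to $L$, the embedding theorem holds for Cohen forcing by homogeneity, but some $\mathbf\Sigma^1_2$ set lacks the property of Baire.

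## 4. An equivalence.

The arguments in the following lemma are those of [MS]. We include them because we also need them for infinite formulae.

**Lemma 4.1.** *Let $P_I$ be proper, and let $\psi$ be captured.*

(a) *If $\exists z\,\psi$ is captured, then every relation $\{(x,z):\psi(x,\vec r,z)\}$ is uniformizable up to $I$.*

(b) *If every relation $\{(x,z):\psi(\vec h(x),z)\}$ with $\vec h$ Borel is uniformizable up to $I$, then $\exists z\,\psi$ is captured.*

(c) *The formulae $\psi$ and $\exists z\,\psi$ are absolute between $V$ and its $P_I$-generic extensions.*

**Proof.** (a) Given $p$, pick $q\le p$ which decides $\exists z\,\psi(\dot x,\vec r,z)$. If the decision is positive, pick a name $\tau$ for a witness. Let $M$ be a hull containing these objects. On the condition $q\cap\operatorname{Gen}(M)$, either there is no witness in $V$, or $x\mapsto\tau^x$ uniformizes the relation.

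(b) Let $M$ be a hull, $x\in\operatorname{Gen}(M)$, and $\vec r=\vec h(x)$ with $\vec h\in M$. A witness to $\exists z\,\psi(\vec r,z)$ in $M[x]$ is a witness in $V$.

Conversely, suppose that there is a witness in $V$. By genericity, $x$ belongs to some $q\in M$ which is as in 0.2 for the relation $\psi(\vec h(x),z)$. This $q$ meets the domain of the relation, so there is a uniformizing function $g\in M$ on $q$. Then $g(x)\in M[x]$ is a witness in $V$, and hence in $M[x]$.

(c) Let $M$ be a hull containing the parameters. If $\exists z\,\psi$ is true, then it has a witness in $M$, and it holds in every $M[x]$. If it holds in some $M[x]$, then it is true. Every condition in $M$ contains a point of $\operatorname{Gen}(M)$, so absoluteness follows by elementarity. The same argument applies to $\psi$. $\square$ (4.1)

**Theorem 4.2.** *Let $I$ be hereditary and let $n\ge1$. The following are equivalent.*

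(1) *$\Sigma^1_{n+1}$ absoluteness holds for $P_I$.*

(2) *Every $\mathbf\Sigma^1_n$ relation is uniformizable up to $I$.*

(3) *Every $\Sigma^1_n$ formula is captured.*

*They imply that every $\mathbf\Sigma^1_n$ set is $I$-measurable.*

**Proof.** (1)$\Rightarrow$(3) and the last assertion are 3.4 (a). (3)$\Rightarrow$(2) is 4.1 (a). (2)$\Rightarrow$(3) follows from 4.1 (b) by induction on the level. (3)$\Rightarrow$(1) is 4.1 (c), applied to $\Pi^1_n$ formulae $\psi$. $\square$ (4.2)

Together with 2.2, this answers $(\star)$.

**Corollary 4.3.** *For every $n\ge1$, $\Sigma^1_{n+1}$ absoluteness for Mathias forcing implies that all $\mathbf\Sigma^1_n$ sets are completely Ramsey.*

We can also compare the four absoluteness principles at every level.

**Corollary 4.4.** *For every $n\ge1$, $\Sigma^1_{n+1}$ absoluteness for a forcing in the list*

$$\text{Mathias},\quad\text{Laver},\quad\text{Miller},\quad\text{Sacks}$$

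*implies $\Sigma^1_{n+1}$ absoluteness for the later ones.*

**Proof.** Let $I$ and $J$ be the ideals of two consecutive forcings, and let $X$ be the space of $I$. For densely many $p\in P_J$ there is a Borel $f:X\to p$ such that $f^{-1}[N]\in I$ for all $N\in J$:

- If $J$ is the Laver ideal, let $f(x)$ be the leftmost element of the set $E_{e(x)}$ from 2.3, where $e(x)$ is the increasing enumeration of $x$. For each $g$, the set of $x$ such that $e(x)$ does not eventually dominate $g$ is Ramsey null.
- If $J$ is the Miller ideal, take a homeomorphism from $\omega^\omega$ onto a closed $p$.
- If $J$ is the Sacks ideal, take any Borel injection into $p$.

Assume 4.2 (2) for $I$. Let $R$ be a $\mathbf\Sigma^1_n$ relation, and let $p$ and $f$ be as above. Let $q\in P_I$ be as in 0.2 for $\{(x,z):(f(x),z)\in R\}$. The analytic set $f[q]$ is not in $J$, so it contains a condition $p'\le p$. If $p'$ is disjoint from $\operatorname{dom}(R)$, we are done.

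Otherwise there is a uniformizing function $g$ on $q$. Then $\{(f(x),g(x)):x\in q\}$ is an analytic subset of $R$ whose domain contains $p'$. By Shoenfield's theorem, the case $n=1$ of 4.2 applies to $J$. It uniformizes this subset on a condition below $p'$. Thus 4.2 (2) holds for $J$. $\square$ (4.4)

For $L(\mathbb R)$ we must also deal with well-ordered unions. The hypothesis and the conclusion of the next lemma are both principles studied in [HMW].

**Lemma 4.5.** *Suppose that every relation in $L(\mathbb R)$ is uniformizable up to $I_{\mathbb M}$. If $(N_i:i<\lambda)\in L(\mathbb R)$ is a sequence of Ramsey null sets, then $\bigcup_{i<\lambda}N_i$ is Ramsey null.*

**Proof.** The hypothesis implies that all sets in $L(\mathbb R)$ are completely Ramsey. Take a counterexample with $\lambda$ least. Then $\lambda$ is a limit ordinal, and the union contains some $[s,a]$. The closure of a Ramsey null set under finite changes is Ramsey null, so we may assume that each $N_i$ is closed under finite changes.

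For $x\in[s,a]$, let $\rho(x)$ be the least $i$ with $x\in N_i$. By the minimality of $\lambda$, each set $\{y:\rho(y)\le i\}$ with $i<\lambda$ is Ramsey null. So for every $x\in[s,a]$ there is a $y\in[s,x\setminus s]$ with $\rho(y)>\rho(x)$. Uniformizing, we get $[t,b]\subseteq[s,a]$ and a Borel $k:[t,b]\to[s,a]$ such that
$$k(x)\subseteq x\qquad\text{and}\qquad\rho(k(x))>\rho(x).$$

For $x,y\in[t,b]$, write $x\prec y$ if $y$ differs only finitely from $k(x)$. This relation is Borel. It is well-founded, since $x\prec y$ implies $\rho(x)<\rho(y)$. By boundedness [Ke, 31.1], its rank is countable.

Let $R_\eta$ be the set of $y\in[t,b]$ of rank at least $\eta$. Then $R_0=[t,b]$,
$$R_{\eta+1}=\{y:\exists x\in R_\eta\ \ x\prec y\},$$
and we take intersections at limits. So $R_\eta$ is analytic for $\eta<\omega_1$. We show by induction that $[t,b]\setminus R_\eta$ is Ramsey null for all $\eta<\omega_1$, which is a contradiction.

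The limit step is clear. Suppose that $[t,b]\setminus R_{\eta+1}$ is not Ramsey null. By Silver's theorem it contains some $[u,c]$. By the inductive hypothesis we may shrink $c$ so that $[u,c]\subseteq R_\eta$. Let $x=u\cup c$. Then $y=u\cup(k(x)\cap c)$ belongs to $[u,c]$, and $x\prec y$. So $y\in R_{\eta+1}$, contrary to the choice of $[u,c]$. $\square$ (4.5)

**Theorem 4.6.** *The following are equivalent.*

(1) *The $L(\mathbb R)$ embedding theorem holds for Mathias forcing.*

(2) *Every relation in $L(\mathbb R)$ is uniformizable up to $I_{\mathbb M}$.*

(3) *Every formula of $\mathcal L$ is captured, with respect to $I_{\mathbb M}$.*

*They imply that every set in $L(\mathbb R)$ is completely Ramsey.*

**Proof.** (1)$\Rightarrow$(3) and the last assertion follow from 3.4 (b) and 1.1. (3)$\Rightarrow$(1) and (3)$\Rightarrow$(2) follow from 4.1 (c) and (a), together with 1.1.

For (2)$\Rightarrow$(3) we use induction on formulae. By 4.1 (b), only disjunctions need attention. Let $M$ be a hull for $\varphi=\bigvee_i\psi_i$, let $x\in\operatorname{Gen}(M)$, and let $\vec r=\vec h(x)$ with $\vec h\in M$. If $M[x]\models\varphi(\vec r)$, then $V\models\varphi(\vec r)$ by the inductive hypothesis.

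Conversely, suppose that $V\models\varphi(\vec r)$. Let $A_i=\{y:\psi_i(\vec h(y))\}$. Each $A_i$ is completely Ramsey. By 4.5, the conditions which are contained in a single $A_i$, or disjoint from all of them, are dense. Pick such a $q\in M$ with $x\in q$. As $x\in\bigcup_iA_i$, we have $q\subseteq A_i$ for some $i$, and we may take $i\in M$. Then $\psi_i(\vec r)$ holds in $V$, and hence in $M[x]$. $\square$ (4.6)

Schrittesser and Törnquist [ST] prove in ZF + DC that uniformization of all relations up to Ramsey null sets rules out infinite mad families. Applied inside $L(\mathbb R)$, their theorem gives the following.

**Corollary 4.7.** *If the $L(\mathbb R)$ embedding theorem holds for Mathias forcing, then no infinite mad family belongs to $L(\mathbb R)$.*

## 5. Absoluteness under c.c.c. forcings.

Mathias forcing is proper, so 4.3 applies whenever $L(\mathbb R)$ is absolute under proper forcings in the sense of [Sch]. In that setting, [Sch, §5] obtains Lebesgue measurability and the property of Baire under the extra assumption that every real is set-generic over $L$. For the Ramsey property of projective sets we need no such assumption. We now show that c.c.c. forcings already suffice.

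**Theorem 5.1.** *If projective absoluteness holds for all c.c.c. forcings, then it holds for $\mathbb M$. If the $L(\mathbb R)$ embedding theorem holds for all c.c.c. forcings, then it holds for $\mathbb M$.*

**Proof.** For $\varphi(\vec v)\in\mathcal L$ we define a formula $\varphi^*(p,\vec h)$ by recursion. Here $p$ and $q$ range over $\mathbb M$, and $\vec h$ and $g$ range over codes for Borel functions on $[\omega]^\omega$.

- If $\varphi$ is arithmetical, then $\varphi^*(p,\vec h)$ is $\forall x\in p\ \varphi(\vec h(x))$.
- $(\neg\psi)^*(p,\vec h)$ is $\forall q\le p\ \neg\psi^*(q,\vec h)$.
- $(\bigvee_i\psi_i)^*(p,\vec h)$ is $\bigvee_i\psi_i^*(p,\vec h)$.
- $(\exists z\,\psi)^*(p,\vec h)$ is $\exists g\ \psi^*(p,\vec h,g)$.

Then $\varphi^*\in\mathcal L$, and $\varphi^*$ is projective if $\varphi$ is. If $\varphi^*$ holds at $p$, then it holds at all $q\le p$.

Fix $\varphi$. In any generic extension $W$ of $V$, including $V$ itself, let $\mathcal D^W$ consist of the following dense subsets of $\mathbb M^W$. For each subformula $\chi$ of $\varphi$ and each Borel $\vec h$, take
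$$\{p:\chi^*(p,\vec h)\vee(\neg\chi)^*(p,\vec h)\}.$$
For arithmetical $\chi$, also take the set of $p$ on which $\chi(\vec h(x))$ has a constant truth value. This set is dense by the Galvin–Prikry theorem.

*Claim.* Let $W'$ be a generic extension of $W$, and let $m\in[\omega]^\omega\cap W'$. Suppose that every real of $W'$ is $g(m)$ for a Borel $g\in W$, and that every set in $\mathcal D^W$ has an element containing $m$. Then for every subformula $\chi$ of $\varphi$ and all Borel $\vec h\in W$,
$$W'\models\chi(\vec h(m))\iff\exists p\in\mathbb M^W\ \big(m\in p\ \wedge\ W\models\chi^*(p,\vec h)\big).$$

*Proof.* The conditions of $W$ which contain $m$ are directed. Indeed, if $m\in[s,a]\cap[t,b]$ and $s\subseteq t$, then $[t,a\cap b]$ contains $m$ and lies below both.

We argue by induction on $\chi$. The arithmetical case follows from $\Pi^1_1$ absoluteness and the second kind of dense set. The case of negation follows from directedness, monotonicity and the first kind of dense set. The case of disjunction is immediate. The existential case holds because all reals of $W'$ have the form $g(m)$. $\square$ (Claim)

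Suppose now that absoluteness fails for $\mathbb M$. By 1.1, and passing to a negation if necessary, there are $\varphi$ and $\vec r\in V$ such that $\varphi(\vec r)$ is false in $V$ and true in some Mathias extension. In the projective case, $\varphi$ is projective. By 1.2 (c), the Claim applies to that extension with $W=V$. So there is a $p=[s,a]$ with $V\models\varphi^*(p,\vec r)$, where we regard $\vec r$ as a tuple of constant functions.

Let $W$ be a c.c.c. extension of $V$ in which Martin's Axiom holds and $\mathfrak c$ is at least the number of subformulae of $\varphi$. By c.c.c. absoluteness, $W\models\varphi^*(p,\vec r)$.

Work in $W$, where $|\mathcal D^W|\le\mathfrak c$. Enumerate $\mathbb M\times\mathcal D^W$ in order type $\mathfrak c$, with each pair appearing cofinally often. We build a $\subseteq^*$-decreasing sequence $(a_\xi:\xi<\mathfrak c)$ of infinite sets, starting with $a_0=a$. At limits we take pseudo-intersections, using Martin's Axiom.

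Let $([t,b],D)$ be the $\xi$-th pair. If $a_\xi\subseteq^*b$, choose $[t',b']\in D$ below $[t,b\cap a_\xi]$ and set $a_{\xi+1}=b'$. Otherwise set $a_{\xi+1}=a_\xi$.

Let $U$ be the filter of sets which almost contain some $a_\xi$, and let
$$\mathbb M_U=\{[t,b]\in\mathbb M:b\in U\}.$$
This poset is $\sigma$-centered, and it contains $p$. By construction, $D\cap\mathbb M_U$ is dense in $\mathbb M_U$ for every $D\in\mathcal D^W$.

Let $G$ be $\mathbb M_U$-generic over $W$ with $p\in G$, and let $m$ be the union of the stems in $G$. Then $m$ belongs to every condition in $G$. Incompatible conditions of $\mathbb M_U$ are disjoint, by the argument for directedness above. Hence $m$ determines which element of a maximal antichain lies in $G$. As antichains are countable, every real of $W[G]$ is $g(m)$ for a Borel $g\in W$.

The Claim now gives $W[G]\models\varphi(\vec r)$. But $W[G]$ is a c.c.c. extension of $V$, and $\varphi(\vec r)$ is false in $V$. This is a contradiction. $\square$ (5.1)

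Combining this with 4.2 and 4.6, we get the following.

**Corollary 5.2.** *If projective absoluteness holds for all c.c.c. forcings, then every projective set is completely Ramsey, and every projective relation is uniformizable up to $I_{\mathbb M}$. If the $L(\mathbb R)$ embedding theorem holds for all c.c.c. forcings, then the same is true of all sets and relations in $L(\mathbb R)$.*
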